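\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\Or}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
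\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Almost Primes in Thin Pythagorean Orbits]
{A Short Proof of the Almost Prime Theorem for Thin Pythagorean Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q=x^2+y^2-z^2$, and let $\Or$ be the orbit of a Pythagorean triple under a
finitely generated subgroup of $\SO_Q(\Z)$ with critical exponent $\delta>1/2$.
We give a short proof of the theorem of Kontorovich and Oh that a polynomial takes
almost prime values on $\Or$, with an explicit number of prime factors.
The proof needs neither equidistribution of horocycles nor estimates for eigenfunctions.

For homogeneous polynomials it gives the exponent of distribution $\delta/2$,
however small the spectral gap. When $\delta\ge0.99$, the hypotenuse, the normalized area
and the normalized product of the sides have at most $3$, $14$ and $21$ prime factors,
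respectively, on Zariski dense sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Affine Sieve on the Pythagorean Cone}

The affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS10} finds points on an orbit
$\Or$ of a group of integer matrices at which a given polynomial $F$ has a bounded number
$R$ of prime factors. It applies even to thin groups, those of infinite covolume, but in
that generality it gives no usable value of $R$. For thin orbits of Pythagorean triples,
explicit values were found by Kontorovich \cite{K} when the base point has a parabolic
stabilizer, and by Kontorovich and Oh \cite{KO} in general. Our purpose is to reach the
main theorem of \cite{KO} by a shorter route.

Throughout, $Q(\bx)=x^2+y^2-z^2$ and $\G<\SO_Q(\Z)$ is finitely generated. Its critical
exponent $\delta$ is the abscissa of convergence of $\sum_{\g\in\G}\|\g\|^{-s}$.

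\begin{Def}\label{def:prim}
Let $F$ be integer valued on $\Or$. The pair $(\Or,F)$ is \emph{strongly primitive} if
every integer $q\ge2$ is coprime to some element of $F(\Or)$.
\end{Def}

The general statement is Theorem \ref{thm:main}. For the three classical polynomials it
takes the following form.

\begin{thm}\label{thm:intro}
Suppose that $\delta>1/2$, and let $\Or=(3,4,5)\G$. Take $F$, $\kappa$ and $R$ from one
row of the table below, and assume that $(\Or,F)$ is strongly primitive.
\[
\begin{array}{l|c|c|c}
\qquad F&\kappa&R\text{ for all }\delta>1/2&R\text{ for }\delta\ge0.99\\ \hline
F_{\mathcal H}=z&1&6&3\\
F_{\mathcal A}=xy/12&4&20&14\\
F_{\mathcal C}=xyz/60&5&29&21
\end{array}
\]
Then for every small enough fixed $\eta>0$, as $T\to\infty$,
\[
\#\{\bx\in\Or:\|\bx\|<T,\ F(\bx)\text{ has at most $R$ prime factors, all}\ge T^\eta\}
\asymp\frac{T^\delta}{(\log T)^\kappa},
\]
prime factors being counted with multiplicity. The points of $\Or$ at which $F$ has at
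most $R$ prime factors are Zariski dense in the cone $Q=0$.
\end{thm}

\begin{rmk}
The values printed in \cite[Theorem 1.5]{KO} are $R=14,25,29$, for $\delta$ exceeding
$0.9992$, $0.99995$, $0.99677$. They were computed without accounting for the degree of
$F$, and the corrected output of that method is $13,40,58$; see \cite[Theorem 1]{E}.
Theorem \ref{thm:intro} shows that the printed values are nevertheless valid, for every
$\delta>1/2$. Remark \ref{rmk:corrections} lists the corrections that the general statement
in \cite{KO} requires.
\end{rmk}

\begin{rmk}
For $\delta$ near $1$, Hong and Kontorovich \cite{HK} obtained $7,25,37$. Using the
dispersion method, Bourgain and Kontorovich \cite{BK15} reached the exponent of
distribution $7/24$ and $R=4$ for the hypotenuse. Ehrman \cite{E} developed their method
and obtained $4,18,26$ for groups without parabolic elements and with $\delta$ exceeding
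$0.984$, $0.9955$, $0.9963$. These are the best earlier values that we know of.
\end{rmk}

\subsection{A Distribution Theorem}

To sieve, one must know how often $q$ divides $F(\bx)$. In \cite{KO} this comes from an
asymptotic count of orbit points in congruence classes. That count rests on the effective
equidistribution of horocycles of infinite length, which in turn rests on bounds for
Laplace eigenfunctions near the free boundary.

We never count the orbit asymptotically. We sieve a random point of it,
\[
\bx=\bx_0\,\g_1\g_2\g_3^{-1},
\]
where the $\g_j$ are independent, $\g_1$ and $\g_3$ come from a ball in the group of radius
$S=T^{(1-\vep)/2}$, and $\g_2$ comes from a ball of radius $T^\vep$. The probability that
$q\mid F(\bx)$ is a matrix coefficient of the average over $\g_2$. Any uniform spectral gap
therefore bounds its error term by a small negative power of $T$ times two $\ell^2$ norms.

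The squares of these norms count coincidences modulo $q$ between two independent copies of
an outer factor. If $F$ is homogeneous, a coincidence forces $q$ to divide a resultant. The
resultant vanishes with probability at most $S^{-\delta+o(1)}$, and otherwise it has
$S^{o(1)}$ divisors. So the sum over all $q\le S^\delta$ costs only $S^{o(1)}$, and the
level of distribution is nearly $T^{\delta/2}$. For other $F$ we count the coincidences with
the spectral gap instead. The result is Theorem \ref{thm:dist}.

The only spectral computation is one integral of $y^s$ over a hyperbolic disc. The same
integral bounds the probability of each individual point, which converts probabilities back
into counts. The dispersion method and the exponential sums of \cite{BK15,E} are not needed.

\subsection{Sources of the Ideas}

Sieving over norm balls in a thin group goes back to \cite{BGS11}, and
Lemma \ref{lem:ball}(2) is an operator norm version of the smoothed count in
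\cite[\S2]{BK15}. Products of balls were brought to this problem in \cite{BK15}, and a
triple product with an equidistributed middle factor appears in \cite{BK17}. Passing to the
projective line for homogeneous $F$ is due to \cite{HK}. Inequality \eqref{eq:mix} is a form
of the expander mixing lemma; such inequalities are also used in work on Zaremba's
conjecture, see \cite{Sh}. Summing coincidences over the moduli by means of the divisors of
a non-zero integer is the idea of Gallagher's larger sieve \cite{Ga}. We have not seen these
ideas combined as they are here.

\subsection{Organization of the Paper}

Section \ref{sec:back} states the results that we quote, followed by the main theorem.
Section \ref{sec:balls} contains two lemmas on balls in the group. We prove the distribution
theorem in \S\ref{sec:dist}, and in \S\ref{sec:sieve} we apply the sieve and compute the
values of $R$. The Appendix deals with square divisors of inhomogeneous polynomials; it is
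not needed for Theorem \ref{thm:intro}.

Implied constants may depend on the group, the base point, $F$ and any fixed exponents, but
never on $T$ or on the modulus.

\section{Background and the General Statement}\label{sec:back}

\subsection{Passing to $\SL_2$}\label{sec:spin}

For a row vector $w=(u,v)$ put $\varphi(w)=(u^2-v^2,2uv,u^2+v^2)$. The identity
$\varphi(w\g)=\varphi(w)\iota(\g)$ defines the spin cover $\iota:\SL_2\to\SO_Q$. Since
$\iota(\SL_2(\Z))$ is commensurable with $\SO_Q(\Z)$, the group
\[
\La=\SL_2(\Z)\cap\iota^{-1}(\G)
\]
has image of finite index in $\G$. It is finitely generated, with critical exponent $\delta$.
We measure size by the heights
\[
H(w)=u^2+v^2,\qquad H(\g)=\|\g\|_{\mathrm{op}}^2=e^{\dist(i,\g i)},
\]
where $\dist$ is distance in the upper half plane $\bH$. Thus $H(w\g)\le H(w)H(\g)$ and
$H(\g^{-1})=H(\g)$.

Let $\bx_0\in\Z^3$ be a non-zero point of the cone. Its orbit $\Or=\bx_0\G$ is a finite union
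of \emph{pieces} $c\,\varphi(w_0\La)$, with $c\in\Q^\times$ and $w_0\in\Z^2$ primitive. The
map $\varphi$ is at most two-to-one and $\|c\varphi(w)\|\asymp H(w)$, so we may count vectors
$w$ in place of triples. On a piece, a polynomial $F\in\Q[x,y,z]$ becomes
\[
f(w)=F(c\,\varphi(w)).
\]
We call $F$ \emph{reduced} if $f$ has no repeated factor. This does not depend on $c$.

If $(\Or,F)$ is strongly primitive then so is one of the pieces; otherwise the product of the
moduli at which the pieces fail would violate Definition \ref{def:prim}. The
\emph{sieve dimension} $\kappa$ is the number of distinct irreducible factors of $f$ in
$\Q[u,v]$. Should this vary with the piece, which cannot happen for homogeneous $F$, we take
the minimum over the strongly primitive pieces. In \S\ref{sec:local} we check that this
number is the dimension in the usual sense.

\subsection{Spectral Gaps}

Let $\La(q)$ be the kernel of reduction modulo $q$ on $\La$, and let $L^2_{\rm new}(q)$ be the
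orthogonal complement of $L^2(\La\backslash\bH)$ in $L^2(\La(q)\backslash\bH)$.

\begin{Def}\label{def:gap}
For $1/2<\sigma<\delta$, the level $q$ is \emph{$\sigma$-good} for $\La$ if the spectrum of the
Laplacian on $L^2_{\rm new}(q)$ lies in $[\sigma(1-\sigma),\infty)$. A number
$\theta\in(1/2,\delta)$ is a \emph{spectral gap} for $\G$ if all square-free $q$ coprime to
some fixed integer are $\theta$-good for $\La$.
\end{Def}

This is the unramified part of the condition in \cite[\S2.1]{KO}. If $\delta>5/6$ one may
take $\theta=5/6$ \cite{Gam,BGS10}, but our numerical results use no particular value.

\begin{thm}\label{thm:inputs}
Let $\La$ be any finitely generated subgroup of $\SL_2(\Z)$ with critical exponent
$\delta>1/2$.
\begin{enumerate}
\item {\rm(\cite{LP})} $\#\{\g\in\La:H(\g)\le T\}\asymp T^\delta$ for $T\ge1$.
\item {\rm(\cite{MVW})} The closure of $\La$ in $\prod_p\SL_2(\Z_p)$ is open.
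\item {\rm(\cite{BGS11,BV})} For some $\sigma\in(1/2,\delta)$, every level is $\sigma$-good.
\end{enumerate}
\end{thm}

For square-free levels, (3) is \cite[Theorem 1.1]{BGS11}, and this uniform gap is an input to
\cite{KO} as well. For all levels it follows from \cite[Theorem 1]{BV} and
\cite[Theorem 1.2]{BGS11}. Apart from square-free levels we use only squares of primes, and
those only to count prime factors with multiplicity.

\subsection{The Weighted Sieve}

Fix $N\ge2$, and write $\sum^\flat$ for a sum over square-free integers coprime to $N$.
Let $g$ be a multiplicative function such that, for $p\nmid N$ and some integer $\kappa\ge1$,
\begin{equation}\label{eq:dim}
0\le g(p)<1,\quad g(p)\ll\frac1p,\quad
\sum_{p<Y,\ p\nmid N}g(p)=\kappa\log\log Y+C+O\Big(\frac1{\log Y}\Big).
\end{equation}
Let $n$ be a random integer taking finitely many values, whose law depends on a parameter
$D\to\infty$. We say that $n$ has \emph{level} $D$ if, for some fixed $\rho>0$,
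\begin{equation}\label{eq:level}
\sideset{}{^\flat}\sum_{q\le D}\big|\Pr(q\mid n)-g(q)\big|\ll D^{-\rho}.
\end{equation}

Let $\mathsf F_\kappa$ and $\mathsf f_\kappa$ be the upper and lower
Diamond--Halberstam--Richert functions, and $\beta_\kappa$ their sifting limit
\cite[Theorem 6.1]{DHG}. An integer $R$ is \emph{admissible for} $(\kappa,\mu)$ if there are
$a,b$ with $1<a\le b$ and $b>\beta_\kappa$ such that
\begin{equation}\label{eq:R}
R>\mu a-1+\frac{\kappa}{\mathsf f_\kappa(b)}\int_1^{b/a}\mathsf F_\kappa(b-s)
\Big(1-\frac{as}b\Big)\frac{ds}s.
\end{equation}

\begin{thm}[\cite{HR,DH,DHG}]\label{thm:sieve}
Assume \eqref{eq:dim} and \eqref{eq:level}.
\begin{enumerate}
\item For fixed $\eta>0$, the probability that no prime below $D^\eta$ divides $n$ is
$\ll(\log D)^{-\kappa}$.
\item Suppose also that always $(n,N)=1$ and $|n|\le D^\mu$, and let $R,a,b$ be as in
\eqref{eq:R}. Then with probability $\gg(\log D)^{-\kappa}$, the integer $n$ has no prime
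factor below $D^{1/b}$ and has at most $R$ prime factors. Here the primes below $D^{1/a}$
are counted once, and the others with multiplicity.
\end{enumerate}
\end{thm}

Part (1) is Selberg's upper bound. Part (2) is \cite[Theorem 11.1]{DHG} as it stands before
the hypothesis on square divisors is used. Indeed, the proof there shows that Richert's weight
\[
R+1-\mu a-\sum_{p\mid n,\ p<D^{1/a}}\Big(1-\frac{a\log p}{\log D}\Big),
\]
restricted to $n$ free of primes below $D^{1/b}$, has mean $\gg(\log D)^{-\kappa}$. This
weight is bounded above, and it is positive only for $n$ of the kind described. See also
\cite[\S3]{BB} on the absence of small prime factors.

\subsection{Statement of the Main Theorem}

\begin{thm}\label{thm:main}
Let $\G<\SO_Q(\Z)$ be finitely generated, with critical exponent $\delta>1/2$ and spectral gap
$\theta$. Let $\Or=\bx_0\G$, where $\bx_0\in\Z^3$ is non-zero and $Q(\bx_0)=0$. Let
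$F\in\Q[x,y,z]$ have degree $d$, be non-constant on the cone and be integral on $\Or$.
Assume that $(\Or,F)$ is strongly primitive, with sieve dimension $\kappa$. Let $R$ be
admissible for $(\kappa,\mu)$, where
\begin{equation}\label{eq:mu}
\mu>\frac{2d}{\delta-\theta},\qquad\text{or merely}\quad \mu>\frac{2d}{\delta}\quad
\text{if $F$ is homogeneous.}
\end{equation}
Count prime factors with multiplicity if $F$ is reduced, and without multiplicity otherwise.
\begin{enumerate}
\item For every small enough fixed $\eta>0$, as $T\to\infty$,
\[
\#\{\bx\in\Or:\|\bx\|<T,\ F(\bx)\text{ has at most $R$ prime factors, all}\ge T^\eta\}
\asymp\frac{T^\delta}{(\log T)^\kappa}.
\]
\item The points of $\Or$ at which $F$ has at most $R$ prime factors are Zariski dense in the
cone $Q=0$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:R} is the one used in \cite{KO}, where $a$ and $b$ are written $\tau u$
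and $\tau v$. With the degree restored, the main theorem of \cite[\S2.5]{KO} requires
\begin{equation}\label{eq:KO}
\mu>d\cdot\max\Big(\frac2{\delta-\theta},\frac5{\delta-1/2}\Big),
\end{equation}
and drops the second entry of the maximum when $\bx_0$ has a parabolic stabilizer in $\G$.
Theorem \ref{thm:main} contains both cases.

\begin{rmk}\label{rmk:corrections}
Our statement corrects the one printed in \cite{KO} in four places.
\begin{enumerate}
\item[(i)] Definition 1.3 there has $q\nmid F(\bx)$ in place of $(F(\bx),q)=1$. This misprint
is corrected in \cite{HK}.

\item[(ii)] The factor $d$ in \eqref{eq:KO} is missing there, since the proof takes
$|F(\bx)|\ll T$. As $\delta-1/2\le\delta/2$, condition \eqref{eq:mu} still covers the printed
range of $\mu$ for homogeneous $F$ with $d\le5$. It covers the larger range printed for a
parabolic stabilizer when $F$ is homogeneous and either $d\le2$, or $d=3$ and
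$\theta\ge2\delta/3$. We do not claim the uncorrected range in general, nor the conditional
value $R=17$ for $F_{\mathcal C}$ derived from it in \cite[\S2.6]{KO}.

\item[(iii)] The weighted sieve controls multiplicities only under a hypothesis on square
divisors, which is omitted there. We verify it for reduced $F$; for other $F$ it fails.
Without (ii) and (iii), the theorem would assert that $z^{100}$ has at most $14$ prime
factors, with multiplicity, infinitely often.

\item[(iv)] The upper bound is printed without the restriction to primes $\ge T^\eta$, and is
then false. For $\G=\SO_Q(\Z)$, every product of two primes congruent to $1$ modulo $4$ is a
hypotenuse in $(3,4,5)\G$, and there are $\gg T\log\log T/\log T$ such products below $T$.
The lower bound is only strengthened by the restriction.
\end{enumerate}
\end{rmk}

\section{Averages over Balls in the Group}\label{sec:balls}

In this section $\La$ is any finitely generated subgroup of $\SL_2(\Z)$ with $\delta>1/2$.
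If $\La$ acts on a finite set $X$, then a measure $m$ on $\La$ acts on $\ell^2(X)$ by
$(m\psi)(x)=\sum_\g m(\g)\psi(x\g)$. Norms on $\ell^2(X)$ refer to counting measure.

\subsection{The Smoothed Ball}

\begin{lem}\label{lem:ball}
For $T\ge1$ there are probability measures $m_T$ on $\La$, invariant under inversion, with
\begin{equation}\label{eq:size}
T^{-\delta}\one_{H(\g)\le T}\ll m_T(\g)\ll T^{-\delta}\one_{H(\g)\le e^4T},
\end{equation}
such that the following hold for each fixed $\sigma\in(1/2,\delta)$, uniformly in
$w$, $q$, $X$ and $\psi$.
\begin{enumerate}
\item For non-zero $w\in\R^2$, we have
$\sum_\g m_T(\g)H(w\g)^{-\sigma}\ll T^{\sigma-\delta}H(w)^{-\sigma}$.
\item If $q$ is $\sigma$-good, $\La/\La(q)$ acts transitively on $X$, and $\psi\in\ell^2(X)$
has sum zero, then $\|m_T\psi\|\ll T^{\sigma-\delta}\|\psi\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cB_T\subset\bH$ be the disc of radius $\log T$ about $i$. Its points $t+iy$ satisfy
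$t^2\le2Ty$ and $1/T\le y\le T$. Hence, for $1/2\le\re s\le\sigma$,
\begin{equation}\label{eq:integral}
\Big|\int_{\cB_T}y^s\,\frac{dt\,dy}{y^2}\Big|
\ll T^{1/2}\int_{1/T}^T\max(y,1/y)^{\sigma-1/2}\,\frac{dy}y\ll T^\sigma.
\end{equation}
Let $U$ be the disc of radius $1$ about $i$. Its translates $\g U$ have bounded overlap, since
$\La$ is discrete. Let $k(z,z')$ be the indicator function of $\dist(z,z')\le\log T+2$, and put
\[
\omega(\g)=\int_U\int_Uk(z,\g z')\,dz\,dz',
\]
where $dz$ is hyperbolic area. Then $\omega(\g)=\omega(\g^{-1})$. Moreover $\omega$ takes its
maximum value $\operatorname{area}(U)^2$ when $H(\g)\le T$, and vanishes when $H(\g)>e^4T$. By
Theorem \ref{thm:inputs}(1) its total mass is $\asymp T^\delta$. Dividing by this mass defines
$m_T$ and gives \eqref{eq:size}.

(1) Choose a rotation $r$ such that $w$ is a multiple of $(0,1)r$. Then
$H(w)/H(w\g)=\im(r\g i)$. For $\g$ in the support of $m_T$ the discs $r\g U$ lie in
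$\cB_{e^5T}$, and $y\asymp\im(r\g i)$ on $r\g U$. By bounded overlap and \eqref{eq:integral},
the sum of $\im(r\g i)^\sigma$ over these $\g$ is $O(T^\sigma)$.

(2) Let $K$ be the operator on $L^2(\La(q)\backslash\bH)$ with point-pair invariant $k$. By
Selberg's theory \cite{Se}, $K$ is a function of the Laplacian, and its value at $s(1-s)$ is
the integral of $y^s$ over $\cB_{e^2T}$. So \eqref{eq:integral} shows that $K$ has norm
$O(T^\sigma)$ on $L^2_{\rm new}(q)$. For $x\in X$ put
\[
\Psi_x(z)=\sum_{\g\in\La}\psi(x\g)\one_{\g U}(z).
\]
Then $\Psi_x(\g z)=\Psi_{x\g}(z)$ and $\sum_x\Psi_x=0$. Thus $\Psi_x$ is $\La(q)$-invariant
and its average over $\La/\La(q)$ vanishes, that is, $\Psi_x\in L^2_{\rm new}(q)$. Sum the
bound $\|K\Psi_x\|^2\ll T^{2\sigma}\|\Psi_x\|^2$ over $x$. Both integrands become
$\La$-invariant, so the degree of the covering cancels, and
\[
\int_{\La\backslash\bH}\sum_x|K\Psi_x|^2\,dz
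\ll T^{2\sigma}\int_{\La\backslash\bH}\sum_x|\Psi_x|^2\,dz\ll T^{2\sigma}\|\psi\|^2
\]
by bounded overlap. Finally $\int_UK\Psi_x\,dz=\sum_\g\omega(\g)\psi(x\g)$, and
Cauchy--Schwarz on $U$ gives the claim.
\end{proof}

\subsection{From the Group to the Orbit}

\begin{lem}\label{lem:orbit}
Fix a primitive $w_0\in\Z^2$ and $\sigma\in(1/2,\delta)$.
\begin{enumerate}
\item Every $w\in w_0\La$ equals $w_0\g$ for some $\g\in\La$ with $H(\g)\ll H(w)$.
\item If $\g$ has law $m_T$, then for all $w\ne0$ and $L\ge1$,
\[
\Pr(w_0\g=w)\ll T^{\sigma-\delta}H(w)^{-\sigma},\qquad
\Pr\big(H(w_0\g)\le T/L\big)\ll L^{\sigma-\delta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) After a conjugation in $\SL_2(\Z)$ we may take $w_0=(0,1)$. Then
$\im(\g i)=1/H(w_0\g)\le1$ for all $\g\in\La$, so $\infty$ is not a conical limit point.
Every limit point of a finitely generated Fuchsian group is conical or parabolic
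\cite[\S10.2]{Be}. So either $\infty$ is not a limit point, and $\La i$ is bounded in $\C$,
or $\La$ contains a non-trivial translation, which fixes $w_0$. In both cases we can write
$w=w_0\g$ with $\g i=t+iy$ and $t=O(1)$. Then $H(\g)\le(t^2+y^2+1)/y\ll H(w)$.

(2) If $w_0\g=w$ then $H(w\g^{-1})=H(w_0)$, so the first bound follows from Markov's
inequality and Lemma \ref{lem:ball}(1). By (1) and Theorem \ref{thm:inputs}(1), the orbit has
$O(Y^\delta)$ points of height at most $Y$. Summing the first bound over dyadic ranges of
$H(w)$ gives the second.
\end{proof}

\section{Proof of the Distribution Theorem}\label{sec:dist}

We return to the notation of \S\ref{sec:spin} and Theorem \ref{thm:main}.

\subsection{Local Densities}\label{sec:local}

Fix a piece, and write $f=c'\prod_jh_j^{e_j}$, where $c'\in\Q^\times$ and the $h_j\in\Z[u,v]$
are primitive, irreducible and pairwise non-proportional. Put $h=\prod_jh_j$, and let $h_0$ be
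the product of those $h_j$ which are homogeneous; the index $j$ starts at $1$.

Choose $N$ such that $Nf\in\Z[u,v]$ and $N$ is divisible by all primes up to a large constant.
We take this constant so large that every $p\nmid N$ exceeds $2\deg h$ and is prime to $c'$,
to the discriminant of $h_0$, and to the integer in Definition \ref{def:gap}. By
Theorem \ref{thm:inputs}(2) we may also assume that the closure of $\La$ contains
$\prod_{p\nmid N}\SL_2(\Z_p)$. Then the subgroup
\[
\La'=\La(N^2)
\]
maps onto $\SL_2(\Z/q)$ whenever $(q,N)=1$. All moduli below are prime to $N$. For square-free
$q$, and for all $q$ if $F$ is reduced, $q\mid f(w)$ is equivalent to $q\mid h(w)$.

Let $X_q$ be the set of primitive vectors in $(\Z/q)^2$, on which $\SL_2(\Z/q)$ acts
transitively. Let $Z_q\subset X_q$ be the zero set of $h$. The function
\[
g(q)=|Z_q|/|X_q|
\]
is multiplicative. We have $|X_q|\gg q^2$ and $|Z_p|\le p\deg h$, so $g(p)<1$, and
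$|Z_q|\ll q^{1+o(1)}$ for square-free $q$.

By Lang--Weil \cite{LW}, $h_j$ has $n_j(p)p+O(\sqrt p)$ zeros modulo $p$. Here $n_j(p)$ is the
number of primes of degree one above $p$ in the field of definition of an absolutely
irreducible factor of $h_j$. Distinct $h_j$ have $O(1)$ common zeros modulo $p$. The prime
ideal theorem now gives \eqref{eq:dim}, with dimension equal to the number of factors $h_j$.

\subsection{A Random Point of the Orbit}

For the rest of this section the piece is strongly primitive. Move $w_0$ within its orbit so
that $(f(w_0),N)=1$. For $\g\in\La'$ we have $f(w_0\g)\equiv f(w_0)\pmod N$, so all values of
$f$ on $w_0\La'$ are prime to $N$.

Let $m_T$ and $m'_T$ be the measures of Lemma \ref{lem:ball} for $\La$ and $\La'$. By
Theorem \ref{thm:inputs}(3), fix $\sigma\in(1/2,\delta)$ such that every level is
$\sigma$-good for $\La'$. Fix a small $\vep>0$ and put
\[
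S=T^{(1-\vep)/2},\qquad M=T^\vep.
\]

We trim $m_S'$ to keep it from concentrating at a cusp. Let $\Xi\subset\bP^1(\C)$ consist of
$[w_0]$ and the zeros of $h_0$. Represent each rational $\xi\in\Xi$ by a primitive vector
$w_\xi$. By Lemma \ref{lem:orbit}(2) there is a constant $L_0$ such that the event
\[
H(w_\xi\g)>S/L_0\quad\text{for all rational }\xi\in\Xi
\]
has $m'_S$-probability at least $1/2$. Let $\lambda$ be $m'_S$ conditioned on this event. Then
$\lambda\le2m'_S$, and
\begin{equation}\label{eq:spread}
\lambda\{\g:\xi\g=\xi'\}\ll S^{-\delta}\log S\qquad(\xi\in\Xi,\ \xi'\in\bP^1(\C)).
\end{equation}
Indeed, if $\xi$ is rational, the equation determines $w_\xi\g$ up to sign, and
Lemma \ref{lem:orbit}(2) gives the bound $O(S^{-\delta})$. Otherwise no parabolic element of
$\SL_2(\Z)$ fixes $\xi$, so its stabilizer is finite or is generated by $-I$ and one hyperbolic
element. The stabilizer then has $O(\log S)$ elements of height $O(S^2)$. So the equation has
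$O(\log S)$ solutions in the support of $\lambda$, each of mass $O(S^{-\delta})$.

Now let $\g_1,\g_2,\g_3$ be independent, with laws $\lambda,m'_M,\lambda$, and put
\[
\bw=w_0\,\g_1\g_2\g_3^{-1}.
\]
Thus $\bw\in w_0\La'$ and $H(\bw)\ll S^2M=T$.

\begin{thm}\label{thm:dist}
Let $D=S^\delta$ if $F$ is homogeneous, and $D=S^{\delta-\theta}$ otherwise. Put
$\rho=\vep(\delta-\sigma)/2$. Then
\begin{gather}
\Pr(\bw=w)\ll T^{\sigma-\delta}H(w)^{-\sigma}\qquad(w\ne0),\label{eq:point}\\
\sideset{}{^\flat}\sum_{q\le D}\big|\Pr(q\mid f(\bw))-g(q)\big|\ll T^{-\rho}.\label{eq:dist}
\end{gather}
If $F$ is reduced, then also
\begin{equation}\label{eq:squares}
\sum_{Y\le p\le D}\Pr(p^2\mid f(\bw))\ll Y^{-1}+T^{-\rho}\qquad(Y\ge2).
\end{equation}
\end{thm}

To prove \eqref{eq:point}, note that $\bw=w$ means $w\g_3\g_2^{-1}\g_1^{-1}=w_0$. Markov's
inequality and three applications of Lemma \ref{lem:ball}(1) give
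\[
\Pr(\bw=w)\ll\Ex\big[H(w\g_3\g_2^{-1}\g_1^{-1})^{-\sigma}\big]
\ll(SMS)^{\sigma-\delta}H(w)^{-\sigma}.
\]
The other two estimates come from a single inequality.

\subsection{The Mixing Inequality}

Let $\SL_2(\Z/q)$ act transitively on a set $X$. For $Z\subset X$ put
\[
\psi_Z(x)=\lambda\{\g:x\in Z\g\},\qquad
\cE(Z)=\|\psi_Z\|^2=\Ex\,|Z\g\cap Z\g'|,
\]
where $\g$ and $\g'$ are independent with law $\lambda$. The function $\psi_Z$ has sum $|Z|$.

Take $X$ to be $X_q$ or $\bP^1(\Z/q)$, and write $w_0$ also for its image in $X$. The event
$\bw\in Z$ is the event $w_0\g_1\g_2\in Z\g_3$, so its probability is
$\langle\psi_{\{w_0\}},m'_M\psi_Z\rangle$. Subtracting from $\psi_Z$ its mean and applying
Lemma \ref{lem:ball}(2), we obtain
\begin{equation}\label{eq:mix}
\Big|\Pr(\bw\in Z)-\frac{|Z|}{|X|}\Big|
\ll M^{\sigma-\delta}\,\cE(\{w_0\})^{1/2}\,\cE(Z)^{1/2}.
\end{equation}
Here $M^{\sigma-\delta}=T^{-2\rho}$. It therefore suffices to show that the product of the two
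square roots, summed over the moduli, is at most $S^{o(1)}$.

\subsection{Homogeneous Polynomials}

For a binary form $G$, let $Z_q(G)$ be its zero set in $\bP^1(\Z/q)$. For the linear form
$G(w)=\det(w_0,w)$ this set is $\{w_0\}$.

\begin{lem}\label{lem:divisor}
Let $G$ be $h_0$ or $\det(w_0,\cdot)$, and let $\cQ$ be a set of at most $S^\delta$ moduli,
each at most $S^2$. Then
\[
\sum_{q\in\cQ}\cE(Z_q(G))\ll S^{o(1)}.
\]
\end{lem}

\begin{proof}
We may assume that $G$ is not constant. By Hensel's lemma it has at most $\deg G$ projective
zeros modulo each prime power dividing $q$, so $|Z_q(G)|\ll S^{o(1)}$.

For $\g,\g'$ in the support of $\lambda$, let $r$ be the resultant of the forms $G(w\g^{-1})$
and $G(w\g'^{-1})$. It is an integer of size at most $S^{O(1)}$. If $Z_q(G)\g$ meets
$Z_q(G)\g'$, then the two forms have a common primitive zero modulo $q$, and so $q\mid r$.
When $r\ne0$ this happens for at most $S^{o(1)}$ moduli, by the divisor bound. When $r=0$ we
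have $\xi\g=\xi'\g'$ for some zeros $\xi,\xi'\in\Xi$ of $G$, and by \eqref{eq:spread} this has
probability $O(S^{-\delta}\log S)$. The sum is therefore at most
$S^{o(1)}(1+|\cQ|S^{-\delta}\log S)$.
\end{proof}

By \eqref{eq:mix}, Cauchy--Schwarz in $q$, and the lemma,
\begin{equation}\label{eq:forms}
\sum_{q\in\cQ}\Big|\Pr(q\mid h_0(\bw))-\frac{|Z_q(h_0)|}{|\bP^1(\Z/q)|}\Big|\ll T^{-\rho}.
\end{equation}
Take $\cQ=\{p^2:Y\le p\le D,\ p\nmid N\}$. The main terms are then $O(p^{-2})$, whence
\begin{equation}\label{eq:formsquares}
\sum_{Y\le p\le D,\ p\nmid N}\Pr(p^2\mid h_0(\bw))\ll Y^{-1}+T^{-\rho}.
\end{equation}

If $F$ is homogeneous, then $h=h_0$ and the main term in \eqref{eq:forms} is $g(q)$. So
\eqref{eq:forms}, for the square-free $q\le D$, is \eqref{eq:dist}, and
\eqref{eq:formsquares} gives \eqref{eq:squares}. This proves Theorem \ref{thm:dist} for
homogeneous $F$.

\subsection{General Polynomials}

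Now $D=S^{\delta-\theta}$. By \eqref{eq:size} we have $\lambda\ll m_{e^4S}$, and hence
$0\le\psi_Z\ll m_{e^4S}\one_Z$ pointwise. Square-free levels prime to $N$ are $\theta$-good
for $\La$. For such levels and any transitive $X$, Lemma \ref{lem:ball}(2) gives
\begin{equation}\label{eq:energy}
\cE(Z)\ll\frac{|Z|^2}{|X|}+\frac{|Z|}{D^2}.
\end{equation}
With $X=X_q$ and $q\le D$, this yields $\cE(\{w_0\})\ll q^{-2}$ and $\cE(Z_q)\ll S^{o(1)}$.
The right side of \eqref{eq:mix} is then at most $T^{-2\rho}S^{o(1)}/q$, and summing over $q$
proves \eqref{eq:dist}. In the Appendix we deduce \eqref{eq:squares} from the same two
inequalities, which completes the proof of Theorem \ref{thm:dist}.

\section{Proofs of the Sieving Theorems}\label{sec:sieve}

\subsection{The Upper Bound}

A piece which is not strongly primitive contributes nothing to the count in
Theorem \ref{thm:main}(1) once $T$ is large, because every value of $F$ on it shares a factor
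with a fixed integer. On any other piece, $f$ has at least $\kappa$ distinct irreducible
factors.

On such a piece let $\g$ have law $m_{CT}$, with $C$ a large constant. By
Lemma \ref{lem:orbit}(1) and \eqref{eq:size}, the vector $w_0\g$ equals any given
$w\in w_0\La$ of height at most $T$ with probability $\gg T^{-\delta}$. For square-free $q$
prime to $N$, Lemma \ref{lem:ball}(2) and $\|\one_{Z_q}\|\le q$ give
\[
\Pr(q\mid f(w_0\g))=(m_{CT}\one_{Z_q})(w_0)=g(q)+O(qT^{\theta-\delta}).
\]
So $f(w_0\g)$ has level $T^{(\delta-\theta)/3}$. By Theorem \ref{thm:sieve}(1), for fixed
$\eta>0$ and all $T\ge1$,
\begin{equation}\label{eq:upper}
\#\{w\in w_0\La:H(w)\le T,\ p\nmid f(w)\text{ for all }p<T^\eta\}
\ll\frac{T^\delta}{(\log2T)^\kappa}.
\end{equation}
Summing over the pieces gives the upper bound in Theorem \ref{thm:main}(1).

\subsection{The Lower Bound}

Take a strongly primitive piece on which $f$ has exactly $\kappa$ distinct irreducible factors,
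and let $\bw$ and $D$ be as in Theorem \ref{thm:dist}. We have $|f(\bw)|\ll T^d$. By
\eqref{eq:mu} we can fix $\vep$ so small that $|f(\bw)|\le D^\mu$ for large $T$. Let $a,b$ be
as in \eqref{eq:R}, and let $\eta>0$ be any number with $T^{2\eta}\le D^{1/b}$.

Call $w$ \emph{good} if $f(w)$ has at most $R$ prime factors, all at least $T^{2\eta}$, counted
as in Theorem \ref{thm:main}. By \eqref{eq:dist}, Theorem \ref{thm:sieve}(2) applies to
$n=f(\bw)$. If $F$ is reduced, \eqref{eq:squares} with $Y=D^{1/b}$ shows that a repeated prime
factor between $D^{1/b}$ and $D^{1/a}$ occurs with probability $O(T^{-2\eta}+T^{-\rho})$. In
either case
\begin{equation}\label{eq:good}
\Pr(\bw\text{ is good})\gg(\log T)^{-\kappa}.
\end{equation}

It remains to see that this probability is spread over many points. Let $1\le L\le\sqrt T$.
Apply \eqref{eq:point} and \eqref{eq:upper} in the ranges $Y/2<H(w)\le Y$, where
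$Y=T/L,\,T/(2L),\dots$ and $Y\ge1$. This gives
\[
\Pr\big(\bw\text{ is good},\ H(\bw)\le T/L\big)
\ll T^{\sigma-\delta}\sum_Y\frac{Y^{\delta-\sigma}}{(\log2Y)^\kappa}
\ll\frac{L^{\sigma-\delta}}{(\log T)^\kappa},
\]
with constants independent of $L$. Fix $L$ so large that this is less than half of
\eqref{eq:good}. Each point of height above $T/L$ has probability $O(T^{-\delta})$, by
\eqref{eq:point}. Hence there are $\gg T^\delta/(\log T)^\kappa$ good points of height $O(T)$.
Replacing $T$ by a small constant multiple of itself proves Theorem \ref{thm:main}(1).

A polynomial which does not vanish identically on the cone pulls back under $c\varphi$ to a
non-zero polynomial in $u,v$. The latter has $O(T^{1/2})$ integer zeros of height at most $T$.
Since $\delta>1/2$, part (2) follows from part (1). This completes the proof of
Theorem \ref{thm:main}. \qed

\subsection{Explicit Values of $R$}

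Write $\beta=\beta_\kappa$. For $0<\zeta<\beta$ take $a=1+\zeta-\zeta/\beta$ and
$b=\beta/\zeta+\beta-1$. The standard estimate for the integral in \eqref{eq:R}
(see \cite[Chapter 10]{HR} and \cite{LS}) shows that $R$ is admissible whenever
\[
R>R_*(\zeta):=\mu\Big(1+\zeta-\frac\zeta\beta\Big)-1+(\kappa+\zeta)\log\frac\beta\zeta
-\kappa+\frac{\kappa\zeta}\beta.
\]
The sifting limits we need are $\beta_1=2$, $\beta_4=9.0722\ldots$ and
$\beta_5=11.5347\ldots$ \cite[Table 17.1]{DHG}.

The polynomials $F_{\mathcal H},F_{\mathcal A},F_{\mathcal C}$ are homogeneous of degrees
$1,2,3$. Up to constant factors, the corresponding $f$ are
\[
u^2+v^2,\qquad uv(u-v)(u+v),\qquad uv(u-v)(u+v)(u^2+v^2).
\]
So all three are reduced, with $\kappa=1,4,5$. The requirement is $\mu>2d/\delta$, which
$\mu=4d$ meets for every $\delta>1/2$. Theorem \ref{thm:intro} now follows from
Theorem \ref{thm:main} and Table \ref{tab}.

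\begin{table}[ht]
\begin{tabular}{|c|cccc|c|}
\hline
$F$&$\delta$&$\mu$&$\zeta$&$R_*(\zeta)$&$R$\\ \hline
$F_{\mathcal H}$&$>1/2$&$4$&$0.3$&$5.22$&$6$\\
$F_{\mathcal H}$&$\ge0.99$&$2.03$&$0.5$&$2.87$&$3$\\ \hline
$F_{\mathcal A}$&$>1/2$&$8$&$0.4$&$19.76$&$20$\\
$F_{\mathcal A}$&$\ge0.99$&$4.05$&$0.7$&$13.92$&$14$\\ \hline
$F_{\mathcal C}$&$>1/2$&$12$&$0.4$&$28.71$&$29$\\
$F_{\mathcal C}$&$\ge0.99$&$6.07$&$0.6$&$20.21$&$21$\\ \hline
\end{tabular}
\vskip.1in
\caption{Admissible values of $R$, with $R_*(\zeta)$ rounded to two decimals.}\label{tab}
\end{table}

\appendix

\section{Square Divisors of Inhomogeneous Polynomials}

We prove \eqref{eq:squares} when $F$ is reduced and not homogeneous, so that
$D=S^{\delta-\theta}$. Write $h=h_0\tilde h$, and put
$\partial h=u\,\partial h/\partial u+v\,\partial h/\partial v$.

The polynomials $\tilde h$ and $\partial h$ are coprime. Indeed, $h$ is square-free, so a
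factor $h_j$ which divides $\partial h$ must divide $\partial h_j$. Comparing degrees,
$\partial h_j$ is then a constant multiple of $h_j$, and so $h_j$ is homogeneous.

Primes dividing $N$ do not divide $f(\bw)$. Let $p\le D$ with $p\nmid N$. If $p^2\mid h(w)$,
then one of the following holds:
\begin{enumerate}
\item[(i)] $p^2\mid h_0(w)$;
\item[(ii)] $p$ divides both $\tilde h(w)$ and $\partial h(w)$;
\item[(iii)] $p^2\mid h(w)$ and $p\nmid\partial h(w)$.
\end{enumerate}
Case (i) is covered by \eqref{eq:formsquares}. Case (ii) confines $w$ to $O(1)$ points of
$X_p$, by B\'ezout's theorem. By \eqref{eq:mix} and \eqref{eq:energy} it has probability
$O(p^{-2})$.

Let $Z\subset X_{p^2}$ be the set defined by (iii), and let $\bar Z\subset X_p$ be its
reduction, so that $|\bar Z|\ll p$. The fibres of $X_{p^2}\to X_p$ are affine planes over
$\F_p$. Above $w\in\bar Z$ the set $Z$ is an affine line with direction $t_w=\ker dh_w$. Hence
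$|Z|/|X_{p^2}|\ll p^{-2}$. Also $w\notin t_w$, because $dh_w(w)=\partial h(w)\ne0$. So
$Z^*=\{(w,t_w):w\in\bar Z\}$ is a set of $O(p)$ points in
\[
X^*=\{(w,t)\in X_p\times\bP^1(\F_p):w\notin t\},
\]
which is a transitive $\SL_2(\F_p)$-set of size $p^3-p$.

Two affine lines with different directions meet in one point, so
\[
|Z\g\cap Z\g'|\le|\bar Z\g\cap\bar Z\g'|+p\,|Z^*\g\cap Z^*\g'|.
\]
Take expectations and apply \eqref{eq:energy} at level $p$, to $X_p$ and to $X^*$:
\[
\cE(Z)\le\cE(\bar Z)+p\,\cE(Z^*)\ll1+p\Big(\frac1p+\frac p{D^2}\Big)\ll1.
\]
The value of $\cE(\{w_0\})$ in $X_{p^2}$ is at most its value in $X_p$, which is $O(p^{-2})$.
By \eqref{eq:mix} at level $p^2$, case (iii) has probability $O(p^{-2}+T^{-2\rho}/p)$. Summing
the three cases over $Y\le p\le D$ gives \eqref{eq:squares}. \qed

\begin{thebibliography}{BGS11}

\bibitem[Be]{Be} A.~F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts in
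Mathematics 91, Springer, 1983.

\bibitem[BB]{BB} A.~Booker and T.~Browning, \emph{Square-free values of reducible polynomials},
Discrete Anal. (2016); arXiv:1511.00601.

\bibitem[BGS10]{BGS10} J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Affine linear sieve,
expanders, and sum-product}, Invent. Math. 179 (2010), 559--644.

\bibitem[BGS11]{BGS11} J.~Bourgain, A.~Gamburd and P.~Sarnak, \emph{Generalization of Selberg's
$3/16$ theorem and affine sieve}, Acta Math. 207 (2011), 255--290.

\bibitem[BK15]{BK15} J.~Bourgain and A.~Kontorovich, \emph{The affine sieve beyond expansion I:
thin hypotenuses}, Int. Math. Res. Not. (2015); arXiv:1307.3535.

\bibitem[BK17]{BK17} J.~Bourgain and A.~Kontorovich, \emph{Beyond expansion II: low-lying
fundamental geodesics}, J. Eur. Math. Soc. 19 (2017), 1331--1359.

\bibitem[BV]{BV} J.~Bourgain and P.~Varj\'u, \emph{Expansion in $\SL_d(\Z/q\Z)$, $q$ arbitrary},
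Invent. Math. 188 (2012), 151--173.

\bibitem[DH]{DH} H.~Diamond and H.~Halberstam, \emph{Some applications of sieves of dimension
exceeding 1}, in: Sieve Methods, Exponential Sums, and their Applications in Number Theory,
London Math. Soc. Lecture Note Ser. 237, 1997, 101--107.

\bibitem[DHG]{DHG} H.~Diamond, H.~Halberstam and W.~Galway, \emph{A Higher-Dimensional Sieve
Method}, Cambridge Tracts in Mathematics 177, 2008.

\bibitem[E]{E} M.~Ehrman, \emph{Almost primes in thin orbits of Pythagorean triangles},
arXiv:1605.05265.

\bibitem[Ga]{Ga} P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971), 77--81.

\bibitem[Gam]{Gam} A.~Gamburd, \emph{On the spectral gap for infinite index ``congruence''
subgroups of $\SL_2(\Z)$}, Israel J. Math. 127 (2002), 157--200.

\bibitem[HR]{HR} H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem[HK]{HK} J.~Hong and A.~Kontorovich, \emph{Almost prime coordinates for anisotropic and
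thin Pythagorean orbits}, Israel J. Math. 209 (2015), 397--420; arXiv:1401.4701. A corrigendum
(2024) retracts the anisotropic result and leaves the Pythagorean one intact.

\bibitem[K]{K} A.~Kontorovich, \emph{The hyperbolic lattice point count in infinite volume with
applications to sieves}, Duke Math. J. 149 (2009), 1--36.

\bibitem[KO]{KO} A.~Kontorovich and H.~Oh, \emph{Almost prime Pythagorean triples in thin orbits},
J. Reine Angew. Math. 667 (2012), 89--131. Our references are to the text of arXiv:1001.0370.

\bibitem[LW]{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields},
Amer. J. Math. 76 (1954), 819--827.

\bibitem[LP]{LP} P.~Lax and R.~Phillips, \emph{The asymptotic distribution of lattice points in
Euclidean and non-Euclidean spaces}, J. Funct. Anal. 46 (1982), 280--350.

\bibitem[LS]{LS} J.~Liu and P.~Sarnak, \emph{Integral points on quadrics in three variables whose
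coordinates have few prime factors}, Israel J. Math. 178 (2010), 393--426.

\bibitem[MVW]{MVW} C.~Matthews, L.~Vaserstein and B.~Weisfeiler, \emph{Congruence properties of
Zariski-dense subgroups I}, Proc. London Math. Soc. (3) 48 (1984), 514--532.

\bibitem[Se]{Se} A.~Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric
Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. 20 (1956), 47--87.

\bibitem[Sh]{Sh} I.~D. Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's
conjecture}, arXiv:2603.14116.

\end{thebibliography}

\end{document}
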